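\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\op}{\operatorname}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\dv}{\op{div}}
\newcommand{\ev}{\op{ev}}
\newcommand{\tn}{\theta_{\rm null}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Limits of the Scorza correspondence]{Limits of the Scorza correspondence in arbitrary genus}
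\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limits of the Scorza correspondence at a smooth even spin curve $(C,\eta)$ of genus $g$, for any value of $n=h^0(C,\eta)>0$. If $C$ is hyperelliptic, every limit consists of twice the diagonal, the graph of the involution, the fibers over the base points of $\eta$, and the pullback of a plane curve of degree $n-2$. We prove that all plane curves of this degree occur if $g\ge\binom n2+2$, and that this bound is sharp: in lower genus the limits at a general hyperelliptic curve form a family of dimension exactly $g-3$. The proof uses the Szeg\H{o} kernel, and a factorization of matrices of differential operators that computes the higher order obstructions to deforming the sections of $\eta$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\calS_g^+$ be the moduli space of pairs $(C,\eta)$, with $C$ a smooth complex curve of genus $g\ge3$ and $\eta$ an even theta characteristic, and let $\tn\subset\calS_g^+$ be the divisor where $\eta$ is effective. To a point outside $\tn$ one associates the {\it Scorza correspondence}
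$$
 S(C,\eta):=\lbrace (x,y)\in C\times C\mid h^0(C,\eta+x-y)>0\rbrace,
$$
a divisor of degree $g$ over each factor, disjoint from the diagonal $\Delta$. For $(C,\eta)\in\tn$, a {\it limit} of the Scorza correspondence is a divisor on $C\times C$ obtained as the flat limit along an arc in $\calS_g^+$ that passes through $(C,\eta)$ and is not contained in $\tn$. We write $\Lambda(C,\eta)$ for the set of all limits, and put $V:=H^0(C,\eta)$ and $n:=\dim V$.

Suppose that $C$ is hyperelliptic, and let $\Gamma\subset C\times C$ be the graph of the involution. Farkas and Verra conjectured (see \cite{gsm}) that for a general such $C$ the limit is $2\Delta+\Gamma$, and Grushevsky and Salvati Manni \cite{gsm} proved this in genus 3. In higher genus the degree forces further components, so the problem is to find them.

The case $n=2$ is understood in every genus. Farkas and Izadi \cite[Proposition 1.2 and Theorem 0.1]{fi} show that the limit is then unique, and they determine its stable model at a general point of $\tn$; see also \cite{farkassurvey}. On a hyperelliptic curve, however, $n$ takes all even values up to $(g+1)/2$, and we know of no description of the limits for $n\ge4$.

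An effective even theta characteristic on a hyperelliptic curve has the form
\begin{equation}\label{eta}
 \eta=(n-1)g^1_2+p_1+\dots+p_m,\qquad m=g+1-2n,
\end{equation}
with $n$ even and the $p_i$ distinct Weierstrass points \cite{mumford}. Let $q:C\times C\to\Sym^2\PP^1=\PP^2$ be the map induced by the $g^1_2$. Our main result, theorem \ref{mainthm}, treats all $g$ and $n$, and contains the following statement.

\smallskip
\noindent{\bf Theorem.}
{\it Every limit of the Scorza correspondence at a hyperelliptic spin curve (\ref{eta}) has the form
\begin{equation}\label{shape}
 2\Delta+\Gamma+\sum_{i=1}^m(p_i\times C+C\times p_i)+q^*Y,
\end{equation}
where $Y\subset\PP^2$ is an effective divisor of degree $n-2$. If $g\ge\binom n2+2$, then every $Y$ occurs, for every $C$. If $g<\binom n2+2$, then for general $C$ not every $Y$ occurs, and $\dim\Lambda(C,\eta)=g-3$.}
\smallskip

For $g=3$ one has $n=2$ and $m=0$, and this is the theorem of \cite{gsm}. In general even the multiplicity of the diagonal depends on the arc. For example, if $g=8$ and $n=4$, taking for $Y$ the conic $q(\Delta)$ shows that $4\Delta+3\Gamma+p_1\times C+C\times p_1$ is a limit.

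Along the way we obtain results for arbitrary curves (theorem \ref{general}). Every limit comes from a tensor $F\in\wedge^2V$, and the limit is unique only if $n=2$. For $n\ge4$ the fiber of the closure of the universal Scorza correspondence, which is the notion of limit used in \cite{gsm}, is all of $C\times C$. Using a theorem of Teixidor i Bigas we also find all the limits at all curves with $n=4$, and hence at all points of $\tn$ for $g\le10$ (corollary \ref{four}).

For a general hyperelliptic curve with $g<\binom n2+2$, theorem \ref{mainthm} moreover says exactly which nondegenerate tensors $F$ occur. We do not list the degenerate ones in this range when $n\ge6$.

\smallskip
Our method is as follows. By the work of Mumford \cite{mumford} and Harris \cite{harris}, the cohomology of the theta characteristics near $(C,\eta)$ is governed by a skew-symmetric $n\times n$ matrix $A$, and we show that the limits are the leading terms of $A^{-1}$. The principle that the pole of the Szeg\H{o} kernel comes from the sections of $\eta$ is familiar in physics \cite[Section 8.3]{witten}, and is used for $n=2$ in \cite{dn}. At a hyperelliptic curve the differential of $A$ has rank only $2n-3$, so first order deformations cannot give the theorem. We therefore compute the leading forms of $A$ in the directions normal to the hyperelliptic locus. They have degrees $1,3,\dots,n-1$, and the main point is that for a general hyperelliptic curve their zero locus is as small as possible.

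\section{The Szeg\H{o} kernel near a theta-null}
In this section $(C,\eta)$ is any point of $\tn$, and we express its limits in terms of a skew-symmetric matrix.

Let $\calC\to B$ be the Kuranishi family of $C=C_0$ over a small ball, which we shrink when necessary, and let $\eta_b$ be the theta characteristic on $C_b$ deforming $\eta$. If $h^0(\eta_b)=0$, then $\eta_b\boxtimes\eta_b(\Delta)$ has a unique section $\Sigma_b(x,y)$ with residue 1 along the diagonal. This is the Szeg\H{o} kernel, and its divisor is $S(C_b,\eta_b)$; see \cite{fay} and \cite[Section 1]{fi}.

We recall the construction of \cite{mumford,harris}. Let $D\subset\calC$ be a sum of $d$ disjoint sections, with $d\ge g$ even. The bundle $W$ on $B$ with fibers $H^0(\eta_b(D)/\eta_b(-D))$ has rank $2d$ and carries the nondegenerate symmetric form $\langle s,s'\rangle:=\sum_D\op{Res}(ss')$. The subbundles $W_1,W_2$ with fibers $H^0(\eta_b(D))$ and $H^0(\eta_b/\eta_b(-D))$ are maximal isotropic, and their fibers intersect in $H^0(\eta_b)$. As $n\equiv d\pmod 2$, they belong to the same family of maximal isotropic subspaces, and so they have a common isotropic complement $W_3$.

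For $s\in W_1$ let $\bar s\in W_2$ be its projection along $W_3$. The form $M(s,s'):=\langle\bar s,s'\rangle$ on $W_1$ is skew-symmetric, since $s$, $\bar s$ and $s-\bar s$ are isotropic. Under the isomorphisms $W/W_2\cong W_2^*\cong W_1^*$ it becomes the polar part map $W_1\to W/W_2$, so its kernel at $b=0$ is $V$. Splitting off a nondegenerate summand, we obtain a frame $s_1,\dots,s_d$ of $W_1$ such that $s_1,\dots,s_n$ restrict to a basis of $V$ at $b=0$, and
$$
 \bigl(\langle\bar s_i,s_j\rangle\bigr)=M=\begin{pmatrix}A&0\\0&M'\end{pmatrix},\qquad A(0)=0,\qquad \det M'(0)\ne0 .
$$
Thus $A$ is a holomorphic map $B\to\wedge^2V^*$. The complex $A:V\to V^*$ computes the cohomology of $\eta_b$, compatibly with base change, and at $b=0$ the resulting identification $H^1(C,\eta)=V^*$ is Serre duality.

We regard $F\in\wedge^2V$ as an antisymmetric section of $\eta\boxtimes\eta$, and write $\dv F$ for its divisor on $C\times C$.

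\begin{prop}\label{inverse}
Let $b(t)$ be an arc in $B$ with $b(0)=0$, not contained in $\tn$, and write $A(b(t))^{-1}=t^{-e}(F+O(t))$ with $0\ne F\in\wedge^2V$. Then the limit of the Scorza correspondence along this arc is $\Delta+\dv F$.
\end{prop}
\begin{proof}
Since $H^1(\eta_b(D)\boxtimes\eta_b(D))=0$, there is a section $R_b(x,y)$ of $\eta_b(D)\boxtimes\eta_b(D)(\Delta)$, holomorphic in $b\in B$, with residue 1 along the diagonal. For $y\notin D$ put $r_j(y):=\langle\bar s_j,R_b(\cdot,y)\rangle$. For $b\notin\tn$ we have
\begin{equation}\label{szego}
 \Sigma_b(x,y)=R_b(x,y)-\sum_{i,j=1}^d(M^{-1})_{ij}\,s_i(x)\,r_j(y).
\end{equation}
Indeed, for fixed $y\notin D$ the right side pairs to zero with every $\bar s_k$, so it has no poles on $D$. It has residue 1 at $x=y$, so it differs from the left side by an element of $H^0(\eta_b)=0$.

For $b=0$ and $j\le n$ we have $\bar s_j=s_j$, and the residue theorem gives $r_j(y)=-s_j(y)$. Also $e\ge1$, because $A(0)=0$. By (\ref{szego}) the section $t^e\Sigma_{b(t)}$ therefore extends across $t=0$ for $x,y\notin D$, with value $\sum_{i,j\le n}F_{ij}s_i(x)s_j(y)$. By Hartogs' theorem it extends everywhere. Its restriction to $t=0$ is the nonzero section $F$, viewed as a section of $\eta\boxtimes\eta(\Delta)$. Hence its divisor is flat over the arc, with central fiber $\Delta+\dv F$.
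\end{proof}

From now on we consider $\Lambda(C,\eta)$ as a subset of $\PP(\wedge^2V)$.

\begin{df}
The cone $T\subset\wedge^2V^*$ consists of zero and the leading coefficients of $A(b(t))$, for all arcs through $0\in B$ on which $A$ is not identically zero.
\end{df}

Thus $\PP T$ is the fiber over $0$ of the blowup of $B$ in the ideal generated by the entries of $A$. In particular, allowing formal arcs does not enlarge $T$. If $A(b(t))=t^e(\alpha+O(t))$ with $\alpha\neq0$, then $e$ is the largest integer such that all sections of $\eta$ extend modulo $t^e$, and $\alpha:V\to H^1(C,\eta)$ is the obstruction to extending them modulo $t^{e+1}$. So $\alpha$ can be read off from any complex computing the cohomology along the arc. Proposition \ref{inverse} immediately gives

\begin{lm}\label{nondeg}
A nondegenerate $F\in\wedge^2V$ lies in $\Lambda(C,\eta)$ if and only if $F^{-1}\in T$.
\end{lm}

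Let $\psi:\wedge^2V\to H^0(K_C^{2})$, $s\wedge s'\mapsto s\,ds'-s'ds$, be the Gaussian map. The first assertion of the next lemma is Nagaraj's computation \cite{nagaraj}.

\begin{lm}\label{gauss}
The differential $dA:H^1(T_C)\to\wedge^2V^*$ at $0$ is a nonzero multiple of the transpose of $\psi$. Its image has dimension at least $2n-3$ and contains a nondegenerate form.
\end{lm}
\begin{proof}
The Lie derivative of a local section of $\eta$ along a vector field $v$ is defined by $2s\,\calL_vs=d\,\iota_v(s^2)$. If a first order deformation is given by a vector field $v$ on a punctured disc, the obstruction to extending $s\in V$ is the class of $\calL_vs$. Its pairing with $s'\in V$ is the residue of
$$
 s'\calL_vs=\tfrac12d\,\iota_v(ss')-\tfrac12\iota_v\psi(s\wedge s'),
$$
and the exact term has no residue. This proves the first assertion.

If $s,s'$ are independent, then $s'/s$ is not constant and $\psi(s\wedge s')\ne0$. So $\PP(\ker\psi)$ misses the Grassmannian $G(2,V)$, which has dimension $2n-4$, and thus $\op{rk}\psi\ge2n-3$. Finally, let $\alpha$ have maximal rank in the image of $dA$. If $\alpha$ is degenerate, its kernel contains two independent vectors $s,s'$, as $n$ is even. Some $\beta$ in the image has $\beta(s,s')\ne0$. Then $\alpha+\e\beta$ has larger rank than $\alpha$ for small $\e\ne0$, a contradiction.
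\end{proof}

\section{The limits at an arbitrary spin curve}
In this section we draw the consequences that hold at all points of $\tn$.

The sets $\Lambda(C,\eta)$ are the fibers of the closure of the graph of $(C,\eta)\mapsto S(C,\eta)$ in the relative Hilbert scheme. This closure is irreducible of dimension $3g-3$ and proper over $\calS_g^+$, so we have

\begin{lm}\label{upper}
The function $\dim\Lambda(C,\eta)$ is upper semicontinuous. At a general point of an irreducible subvariety of $\tn$ of codimension $\delta$ in $\calS_g^+$ it is at most $\delta-1$.
\end{lm}

\begin{thm}\label{general}
Let $(C,\eta)\in\tn$ and $n=h^0(C,\eta)$.
\begin{enumerate}
\item Every limit contains $\Delta$ with positive even multiplicity. Along an arc with general tangent vector the multiplicity is two.
\item We have $\dim\Lambda(C,\eta)\ge2n-4$. If $n=2$ there is a single limit, and it is the fiber of the closure of the universal Scorza correspondence. If $n\ge4$ this fiber is $C\times C$.
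\item If $(C,\eta)$ lies on a component $Z$ of the locus $\lbrace h^0\ge n\rbrace$ that has codimension $\delta$ in $\calS_g^+$, then $\dim\Lambda(C,\eta)\ge\delta-1$. Equality holds at a general point of $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) An antisymmetric section $F$ vanishes to odd order along $\Delta$, and the order is one exactly when $\psi(F)\ne0$. For a general tangent vector $\mu$ the form $\alpha=dA(\mu)$ is nondegenerate by lemma \ref{gauss}, so $F=\alpha^{-1}$. The pairing of $\mu$ with $\psi(F)$ is then a nonzero multiple of $\sum\alpha_{ij}F_{ij}=-n$.

(2) The image of $dA$ lies in $T$, so the inequality follows from lemmas \ref{nondeg} and \ref{gauss}. If $n=2$, then by (\ref{szego}) and Hartogs' theorem $A_{12}\Sigma_b$ extends to $\calC\times_B\calC$ and is not identically zero on the central fiber. Its divisor is flat over $B$, and so it is the closure in question. If $n\ge4$, then $\Lambda(C,\eta)$ is projective of positive dimension. Passing through a given point of $C\times C$ is a linear condition on $F$, so the limits cover $C\times C$.

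(3) By lemma \ref{upper} it is enough to prove the inequality at a general point of $Z$, where $Z=\lbrace A=0\rbrace$ as sets. The exceptional divisor of the blowup of the entries of $A$ has pure dimension $3g-4$ and maps to $Z$. Hence every component of $\PP T$ has dimension at least $\delta-1$. One of them contains a nondegenerate form by lemma \ref{gauss}, and we apply lemma \ref{nondeg}.
\end{proof}

\section{Hyperelliptic spin curves and their deformations}
In this section we introduce coordinates on $\wedge^2V^*$ and on the deformation space for a hyperelliptic spin curve.

The pairs (\ref{eta}) with given $g$ and $n$ form an irreducible locus $\calH\subset\calS_g^+$ of codimension $g-2$. Write $C$ as
$$
 w^2=f(z)h(z),\qquad f=\prod_{i=1}^m(z-c_i),\qquad \deg h=m+4n,
$$
with $p_i$ lying over $c_i$. There are rational sections $e_+$ and $e_-=(w/f)e_+$ of $\eta$ such that
$$
 e_+^2=\frac{f\,dz}{w},\qquad e_+e_-=dz,\qquad e_-^2=\frac{h\,dz}{w}.
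$$
Put $\calK:=\CC((1/z))$ and $E:=\calK e_+\oplus\calK e_-$. The sections of $\eta$ over the affine curve and over the formal neighborhood of $z=\infty$ are, respectively,
$$
 E^0=\CC[z]e_+\oplus\CC[z]e_-,\quad
 E^\infty=z^{n-1}\CC[[1/z]]e_+\oplus z^{-n-1}\CC[[1/z]]e_-.
$$
So $V$ consists of the sections $u(z)e_+$, with $u$ a polynomial of degree less than $n$. We identify $V\otimes V$ with the space of polynomials $F(z_1,z_2)$ of degree less than $n$ in each variable.

\begin{lm}\label{plane}
The divisors $\Delta+\dv F$, for $0\ne F\in\wedge^2V$, are exactly the divisors (\ref{shape}).
\end{lm}
\begin{proof}
An antisymmetric $F$ is $(z_1-z_2)Y$, where $Y$ is an arbitrary symmetric polynomial of degree at most $n-2$ in each variable. Equivalently, $Y$ is a polynomial of degree at most $n-2$ in $z_1+z_2$ and $z_1z_2$. The factor $z_1-z_2$ contributes $\Delta+\Gamma$, and the base points $p_i$ of $\eta$ contribute the fibers.
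\end{proof}

For $0\le i\le n-1$ put $d_i:=2n-1-2i$, and put $d_i:=0$ for $i\ge n$. Consider the functionals
\begin{equation}\label{basis}
 F\mapsto\text{coefficient of $z^b$ in }\frac{\partial^iF}{\partial z_1^i}(z,z),\qquad 0\le b<d_i.
\end{equation}
If $F=(z_1-z_2)^iF_1$, this derivative equals $i!\,F_1(z,z)$, which is an arbitrary polynomial of degree less than $d_i$. It follows that the functionals (\ref{basis}) are a basis of $(V\otimes V)^*$, and that those with $i\le j$ span the annihilator of the multiples of $(z_1-z_2)^{j+1}$. For a bilinear form $\alpha$ on $V$, we denote by $\alpha_{[i]}\in\CC^{d_i}$ its coordinates of index $i$ in this basis.

For odd $k\le n-1$ we set
$$
 \ell_k:=d_1+d_3+\dots+d_k=\tfrac12(k+1)(2n-k-2),
$$
so that $\ell_{-1}=0$, $\ell_1=2n-3$ and $\ell_{n-1}=\binom n2$.

\begin{lm}\label{odd}
If $\alpha\ne0$ is skew-symmetric, the largest $i$ with $\alpha_{[i]}\ne0$ is odd. The components $\alpha_{[1]},\alpha_{[3]},\dots,\alpha_{[n-1]}$ form a system of linear coordinates on $\wedge^2V^*$.
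\end{lm}
\begin{proof}
For this largest $i$, the value of $\alpha$ on $(z_1-z_2)^iF_1$ depends only on $F_1(z,z)$, and so it is nonzero for some symmetric $F_1$. Since $\alpha$ vanishes on symmetric polynomials, $i$ is odd. Hence the odd components determine $\alpha$, and their total number is $\binom n2$.
\end{proof}

We now deform $C$ off the hyperelliptic locus. Let $\calU$ be the space of Laurent polynomials $a(z)$ with exponents between $3-2n$ and $m-1$. Its dimension is $m+\ell_1=g-2$. To $a\in\calU$ we attach the vector field
$$
 v_a:=\frac{a\,w}{f}\,\partial,\qquad \partial:=\frac{d}{dz}.
$$
A vector field $u(z)w\partial$ is regular on the affine curve if and only if $u$ is a polynomial, and at infinity if and only if $\deg u\le1-g$. As the degree of $a/f$ ranges from $2-g$ to $-1$, the map $a\mapsto v_a$ identifies $\calU$ with the anti-invariant part of $H^1(T_C)$.

Put $\rho:=h/f\in\calK$ and $L_a:=a\partial+\frac12a'$. Since $\iota_{v_a}e_+^2=a$ and $\iota_{v_a}e_-^2=\rho a$, the Lie derivative along $v_a$ acts on $E$, in the basis $e_+,e_-$, by
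\begin{equation}\label{X}
 X=\begin{pmatrix}0&L_{\rho a}\\ L_a&0\end{pmatrix}.
\end{equation}

Let $f_t,h_t$ be deformations of $f,h$ over $\CC[[t]]$, with $f_t$ monic, and let $a_t\in t\,\calU[[t]]$. Modulo each power of $t$, take the curve $w^2=f_th_t$ and reglue a neighborhood of $z=\infty$ to the affine part by $\exp(v_{a_t})$, regluing $\eta$ by $\exp X$. This gives a formal arc in $B$. The variations of $f$ and $h$ span the invariant part of $H^1(T_C)$, so the Kodaira-Spencer map of the family with parameters $(f,h,a)$ is surjective. Hence every formal arc through $0\in B$ is obtained in this way. The cohomology of the theta characteristic along the arc is computed by the complex
\begin{equation}\label{cech}
 \exp X:\ E^\infty[[t]]\longrightarrow (E/E^0)[[t]].
\end{equation}

\section{An expression for the obstructions}
In this section we reduce (\ref{cech}) to an $n\times n$ matrix whose component of index $j$ vanishes to order at least $j$ in $a$.

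Let $\calD_j$ be the space of $2\times2$ matrices of differential operators of order at most $j$ with coefficients in $\calK$. The {\it symbol} of an element of $\calD_j$ is its matrix coefficient of $\partial^j$. We define three subspaces of $\calD_j$.
\begin{itemize}
\item $\calD_j^0$ consists of the operators with polynomial coefficients.
\item $\calD_j^\infty$ consists of the operators that have coefficients in $\CC[[1/z]]$ when written in terms of $z^2\partial$ and the frame $z^{n-1}e_+,\,z^{-n-1}e_-$.
\item $\calP_j$ is spanned by the matrices whose only nonzero entry is the lower left one, equal to $z^{-b-1}\partial^i$ with $i\le j$ and $0\le b<d_i$.
\end{itemize}
The unions of the $\calD_j^0$ and of the $\calD_j^\infty$ are filtered algebras preserving $E^0$ and $E^\infty$ respectively. The symbols of elements of $\calD_j^\infty$ are exactly the matrices whose entries have degrees at most
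\begin{equation}\label{degrees}
 \begin{pmatrix}2j&2j+2n\\2j-2n&2j\end{pmatrix}.
\end{equation}

Given an element of $\calD_j$, split its symbol into three pieces: the polynomial part, the terms $z^{-b-1}$ with $0\le b<d_j$ of the lower left entry, and the rest. The rest satisfies (\ref{degrees}). Lift the first two pieces to multiples of $\partial^j$, and the third to a multiple of $(z^2\partial)^j$ in the frame at infinity. Subtract these lifts and repeat in order $j-1$. This is a linear rule, fixed from now on, that decomposes every operator according to
\begin{equation}\label{split}
 \calD_j=\calD_j^0+\calP_j+\calD_j^\infty .
\end{equation}
For an element of $\calD_j^0$ the last two summands are zero.

In the next proposition $f$ is any monic polynomial of degree $m$, and $h$ is any polynomial of degree at most $m+4n$. Formula (\ref{X}) makes sense in this generality.

\begin{prop}\label{factor}
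There is a factorization of formal power series in $a\in\calU$,
$$
 \exp X=G^0\,(1+P)\,G^\infty,
$$
in which each factor has constant term 1, and the terms $G^0_j,P_j,G^\infty_j$ of degree $j\ge1$ in $a$ take values in $\calD_j^0,\calP_j,\calD_j^\infty$ respectively. All coefficients depend polynomially on $f$ and $h$. If $a$ and $\rho a$ are polynomials, then $G^0=\exp X$, $P=0$ and $G^\infty=1$.
\end{prop}
\begin{proof}
In degree $j$ the required identity says that $G_j^0+P_j+G_j^\infty$ equals $X^j/j!$ minus a sum of products of terms of lower degree. In each product the degrees add up to $j$, so by induction this expression lies in $\calD_j$. We define the three new terms by (\ref{split}). The Laurent coefficients of $\rho$ are polynomials in the coefficients of $f$ and $h$, and each step preserves this property. The last assertion follows by the same induction, since in that case $X\in\calD^0_1$.
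\end{proof}

Along an arc $(f_t,h_t,a_t)$, the factors $G^0$ and $G^\infty$ act as automorphisms of the two terms of (\ref{cech}), equal to the identity modulo $t$. So we may replace $\exp X$ by the triangular matrix $1+P$. The natural map $E^\infty\to E/E^0$ is surjective with kernel $V$ on the $e_+$ summand. On the $e_-$ summand it is injective, with cokernel spanned by $z^{-1}e_-,\dots,z^{-n}e_-$. Therefore (\ref{cech}) is quasi-isomorphic to the map $V[[t]]\to V^*[[t]]$ given by the bilinear form
$$
 (u,\tilde u)\mapsto\text{coefficient of $z^{-1}$ in }\tilde u\cdot Pu,
$$
where $P$ stands for its lower left entry. Since $e_+e_-=dz$, the identification $H^1(C,\eta)=V^*$ used here is a constant multiple of Serre duality. We denote this bilinear form by $P$ as well, and we have proved

\begin{lm}\label{TP}
The nonzero elements of $T$ are exactly the leading coefficients of $P$ along those arcs $(f_t,h_t,a_t)$ on which $P$ is not identically zero. In particular these leading coefficients are skew-symmetric.
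\end{lm}

The operator $z^{-b-1}\partial^i$ gives precisely the functional (\ref{basis}). Since $P_i\in\calP_i$, the component $(P_i)_{[j]}$ vanishes for $i<j$. Thus for $j\ge1$
\begin{equation}\label{leading}
 P_{[j]}=Q_j(a)+(\text{terms of degree $>j$ in }a),
\end{equation}
where $Q_j:=(P_j)_{[j]}:\calU\to\CC^{d_j}$ is homogeneous of degree $j$. It is the symbol of $P_j$. Since symbols multiply as ordinary matrices, $Q_j$ is computed by running the recursion of proposition \ref{factor} on symbols alone.

\section{The zero locus of the leading forms}
In this section we show that for general $f$ and $h$ the forms $Q_j$ with $j$ odd impose as many conditions as they can. For odd $k\le n-1$ let
$$
 Z_k:=\lbrace a\in\calU\mid Q_1(a)=Q_3(a)=\dots=Q_k(a)=0\rbrace,\qquad Z_{-1}:=\calU.
$$
We will degenerate these equations to the following diagonal system.

\begin{lm}\label{diagonal}
Let $c_1,\dots,c_m\in\CC$ be distinct, let $3\le k\le n-1$ be odd, and put $N:=\ell_k-\ell_1$. For general $\e\in\CC^m$ the equations
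\begin{equation}\label{diag}
 \sum_{i=1}^m\e_i\,c_i^b\,a_i^j=0,\qquad j=3,5,\dots,k,\quad 0\le b<d_j,
\end{equation}
in $(a_1,\dots,a_m)\in\CC^m$ define a cone of dimension at most $\max(0,m-N)$.
\end{lm}
\begin{proof}
Setting $a_i=0$ for $i>N$, we are reduced to showing that there is no nonzero solution when $m\le N$. By elimination theory the existence of a nonzero solution is a Zariski closed condition on $\e$, defined over $\CC$. So it suffices to treat $\e_i=s^i$ over the field of Puiseux series in $s$.

Suppose there is a nonzero solution. Discard the indices with $a_i=0$, and let $\nu_i$ be the valuation of $a_i$. Let $I_j$ be the set of $i$ for which $i+j\nu_i$ is minimal. The lowest order terms of the equations of degree $j$ give a nontrivial linear relation among the vectors $(1,c_i,\dots,c_i^{d_j-1})$, $i\in I_j$. By the Vandermonde determinant, $|I_j|\ge d_j+1$. The numbers $\nu_i$ with $i\in I_j$ are pairwise distinct, since $i+j\nu_i$ is constant on $I_j$.

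Now let $j<j'$, $i\in I_j$ and $i'\in I_{j'}$. Adding the inequalities
$$
 i+j\nu_i\le i'+j\nu_{i'}\quad\text{and}\quad i'+j'\nu_{i'}\le i+j'\nu_i
$$
gives $\nu_i\ge\nu_{i'}$. So each set $\lbrace\nu_i\mid i\in I_j\rbrace$ shares at most one element with the union of the preceding ones. The $\nu_i$ thus take at least $1+d_3+\dots+d_k=N+1$ distinct values, which contradicts $m\le N$.
\end{proof}

\begin{prop}\label{regular}
For general $f$ and $h$, and all odd $k\le n-1$, we have
$$
 \dim Z_k=\max(0,\,g-2-\ell_k).
$$
If $m=0$, this holds for every $h$.
\end{prop}
\begin{proof}
By (\ref{X}), $Q_1(a)$ is the part of $a$ with negative exponents. So for all $f$ and $h$, the cone $Z_1$ is the space of polynomials of degree less than $m$. This settles the cases $k=1$ and $m=0$.

In general $Z_k$ is cut out by $\ell_k$ homogeneous equations, so only the upper bound needs proof. The upper bound is a Zariski open condition on the affine space of pairs $(f,h)$ allowed in proposition \ref{factor}. It is therefore enough to verify it for one pair, which need not define a smooth curve. Fix $f$ with distinct roots $c_i$, choose $\e$ as in lemma \ref{diagonal}, and let $h=f\rho$, where
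$$
 \rho=1+\lambda\rho_1,\qquad \rho_1:=\sum_{i=1}^m\frac{\e_i}{z-c_i}.
$$

Let $a\in Z_1$, and let $X_0$ be the value of $X$ at $\lambda=0$. By proposition \ref{factor}, at $\lambda=0$ we have $G^0=\exp X_0$, $P=0$ and $G^\infty=1$. Differentiating the factorization in $\lambda$ at $\lambda=0$ then gives
\begin{equation}\label{variation}
 e^{-X_0}\dot G^0+\dot P+\dot G^\infty=\int_0^1e^{-\tau X_0}\,\dot X\,e^{\tau X_0}\,d\tau .
\end{equation}
The terms of degree $j$ in $a$ lie in $\calD_j$, and we pass to their symbols. The symbols of $X_0$ and $\dot X$ are
$$
 \begin{pmatrix}0&a\\a&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\rho_1a\\0&0\end{pmatrix},
$$
so the lower left entry on the right side of (\ref{variation}) becomes
$$
 -\rho_1a\int_0^1\sinh^2(\tau a)\,d\tau=-\sum_{j=3,5,\dots}\frac{2^{j-2}}{j!}\,\rho_1a^j .
$$
Take the coefficient of $z^{-b-1}$, with $0\le b<d_j$, in the term of degree $j$. On the left side of (\ref{variation}) the first summand contributes nothing because it has polynomial coefficients, and the third contributes nothing by (\ref{degrees}). The coefficient of $z^{-b-1}$ in $\rho_1a^j$ is $\sum\e_ic_i^b\,a(c_i)^j$. Hence on $Z_1$, for odd $j\ge3$,
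$$
 Q_j(a)=-\lambda\,\frac{2^{j-2}}{j!}\Bigl(\sum_{i=1}^m\e_i\,c_i^b\,a(c_i)^j\Bigr)_{0\le b<d_j}+O(\lambda^2).
$$
The values $a_i=a(c_i)$ are linear coordinates on $Z_1$. So the homogeneous equations $\lambda^{-1}Q_j=0$ on $Z_1$, for $j=3,5,\dots,k$, specialize to (\ref{diag}) at $\lambda=0$. By lemma \ref{diagonal} and semicontinuity, for small $\lambda\ne0$ we get
$$
 \dim Z_k\le\max(0,\,m+\ell_1-\ell_k)=\max(0,\,g-2-\ell_k).
$$
This is the required bound.
\end{proof}

\section{The Scorza correspondence over the hyperelliptic locus}
In this section we compute the cone $T$ and deduce the main theorem. If $g-2\le\binom n2$, let $k$ be the smallest positive odd integer with $\ell_k\ge g-2$. Otherwise put $k:=n+1$. In both cases $\ell_{k-2}<g-2$.

\begin{prop}\label{cone}
Suppose that the conclusion of proposition \ref{regular} holds for $(C,\eta)\in\calH$. Then
\begin{equation}\label{T}
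 T=\lbrace\alpha\in\wedge^2V^*\mid \alpha_{[j]}=0\text{ for }j>k,\ \ \alpha_{[k]}\in Q_k(Z_{k-2})\rbrace,
\end{equation}
and $T$ has pure dimension $\min\bigl(g-2,\binom n2\bigr)$.
\end{prop}
\begin{proof}
Denote the right side of (\ref{T}) by $T'$. If $k=n+1$, then $d_k=0$ and $T'=\wedge^2V^*$.

We first show that $T\subset T'$. Here we may assume $k\le n-1$, so that $Z_k=\lbrace0\rbrace$. Consider an arc $(f_t,h_t,a_t)$ on which $P=t^e(\alpha+O(t))$ with $\alpha\ne0$. Then $a_t=t^\nu(a+O(t))$ with $\nu\ge1$ and $a\ne0$, and (\ref{leading}) gives
$$
 P_{[j]}=t^{\nu j}(Q_j(a)+O(t)).
$$
Since $a\notin Z_k$, we have $e\le\nu k$, and therefore $\alpha_{[j]}=0$ for $j>k$. If $e<\nu k$, then $\alpha_{[k]}=0=Q_k(0)$. If $e=\nu k$, then $Q_j(a)=0$ for $j<k$, and $\alpha_{[k]}=Q_k(a)$. In either case $\alpha\in T'$, and the inclusion follows from lemma \ref{TP}.

Conversely, let $0\ne\alpha\in T'$, and choose $a_0\in Z_{k-2}$ with $\alpha_{[k]}=Q_k(a_0)$. Keep $f$ and $h$ fixed, and consider the following $\ell_{k-2}$ polynomial equations in $(s,a)\in\CC\times\calU$:
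$$
 \sum_{i=j}^ks^{i-j}P_i(a)_{[j]}=s^{k-j}\alpha_{[j]},\qquad j=1,3,\dots,k-2 .
$$
Every component of their solution set has dimension at least $g-1-\ell_{k-2}$. For $s=0$ they define $Z_{k-2}$, which has dimension $g-2-\ell_{k-2}$. So no component lies in $\lbrace s=0\rbrace$, and there is an arc of solutions $(s(t),a(t))$ through $(0,a_0)$ with $s(t)\not\equiv0$. Along $a_t:=s(t)a(t)$ we have
$$
 P_{[j]}=s(t)^k(\alpha_{[j]}+O(t))\qquad\text{for all odd }j.
$$
For $j<k$ this follows from the equations, and for $j\ge k$ from (\ref{leading}). In particular $P\not\equiv0$, by lemma \ref{odd}. The leading coefficient of $P$ is skew-symmetric by lemma \ref{TP}, so it has a nonzero odd component. Thus $P$ vanishes to the same order as $s(t)^k$, and by lemma \ref{odd} its leading coefficient is a nonzero multiple of $\alpha$. Hence $\alpha\in T$.

It remains to find the dimension when $k\le n-1$. The cone $Z_{k-2}$ is a complete intersection of pure dimension $g-2-\ell_{k-2}$. The homogeneous map $Q_k$ vanishes on it only at the origin, so it is finite on $Z_{k-2}$. By lemma \ref{odd} we have $T\cong\CC^{\ell_{k-2}}\times Q_k(Z_{k-2})$, which has pure dimension $g-2$.
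\end{proof}

\begin{thm}\label{mainthm}
Let $C$ be a hyperelliptic curve of genus $g$, and let $\eta$ be an even theta characteristic (\ref{eta}) with $h^0(C,\eta)=n\ge2$. Every limit of the Scorza correspondence at $(C,\eta)$ has the form (\ref{shape}), with $Y\subset\PP^2$ an effective divisor of degree $n-2$. Moreover:
\begin{enumerate}
\item If $g\ge\binom n2+2$, then every divisor (\ref{shape}) is a limit.
\item If $g<\binom n2+2$, then $\dim\Lambda(C,\eta)\ge g-3$, with equality for general $C$. In particular the bound in (1) is sharp for every $n$.
\item For general $C$, a nondegenerate $F\in\wedge^2V$ gives a limit if and only if $F^{-1}$ lies in the cone (\ref{T}). When $g-2=\ell_k$, this means that $F^{-1}$ annihilates all multiples of $(z_1-z_2)^{k+1}$.
\end{enumerate}
\end{thm}
\begin{proof}
The form of the limits follows from proposition \ref{inverse} and lemma \ref{plane}. Part (3) follows from lemma \ref{nondeg} and propositions \ref{regular} and \ref{cone}. For its last sentence, note that if $g-2=\ell_k$, then $Q_k(Z_{k-2})$ is closed of dimension $d_k$, and so equals $\CC^{d_k}$.

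For general $(C,\eta)\in\calH$ the cone $T$ has pure dimension $\min(g-2,\binom n2)$, and it contains a nondegenerate form by lemma \ref{gauss}. Lemma \ref{nondeg} then gives
$$
 \dim\Lambda(C,\eta)\ge\min\Bigl(g-3,\ \binom n2-1\Bigr).
$$
By semicontinuity (lemma \ref{upper}) this inequality holds at every point of $\calH$. As $\Lambda(C,\eta)$ is closed in $\PP(\wedge^2V)$, which has dimension $\binom n2-1$, we obtain (1) and the inequality in (2). Finally, $\calH$ has codimension $g-2$, so lemma \ref{upper} gives $\dim\Lambda(C,\eta)\le g-3$ at its general point.
\end{proof}

\begin{rem}\label{formula}
Along an arc with general tangent vector $\mu\in H^1(T_C)$ there is a closed formula for $Y$. For a polynomial $u$ of degree at most $2n-4$, let $\phi(u)$ be the pairing of $\mu$ with $uf\,dz^2/w$. Let $\ev_\zeta,\ev'_\zeta\in V^*$ evaluate a polynomial and its derivative at $\zeta$. By lemma \ref{gauss}, $\alpha=dA(\mu)$ is proportional to $\phi$ applied to $\ev_\zeta\wedge\ev'_\zeta$ in the variable $\zeta$. With $r=n/2-1$, the value of $\op{Pf}(\alpha)\alpha^{-1}$ at $(z_1,z_2)$ is a constant multiple of $\alpha^{r}\wedge\ev_{z_1}\wedge\ev_{z_2}$. The confluent Vandermonde determinant then gives, up to a constant factor,
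$$
 Y(z_1,z_2)=\phi^{\otimes r}\Bigl(\prod_{i<j}(\zeta_i-\zeta_j)^4\prod_{i=1}^r(z_1-\zeta_i)^2(z_2-\zeta_i)^2\Bigr),
$$
where $\phi$ is applied in each of $\zeta_1,\dots,\zeta_r$. This is the computation behind de Bruijn's Pfaffian formula \cite{debruijn}. By theorem \ref{general}(1) this $Y$ does not contain the conic $q(\Delta)=q(\Gamma)$. So along a general arc, $\Delta$ and $\Gamma$ have exactly the multiplicities 2 and 1 predicted by Farkas and Verra.
\end{rem}

We finish with the case $n=4$ for arbitrary curves. By Clifford's theorem $g\ge2n-1$, with equality only for hyperelliptic curves. So the next statement, together with the case $n=2$, covers all of $\tn$ for $g\le10$.

\begin{cor}\label{four}
Let $(C,\eta)\in\calS_g^+$ be any point with $h^0(C,\eta)=4$. If $g\ge8$, the limits are all the divisors $\Delta+\dv F$ with $0\ne F\in\wedge^2V$. If $g=7$, they are the divisors $2\Delta+\Gamma+q^*Y$, where $Y$ ranges over the $\PP^4$ of conics spanned by the doubled tangent lines of $q(\Delta)$.
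\end{cor}
\begin{proof}
For $g\ge8$ the locus $\lbrace h^0\ge4\rbrace\subset\calS_g^+$ has pure codimension 6, by Teixidor i Bigas \cite{teixidor} (see also \cite[Section 1]{farkasgauss}). Theorem \ref{general}(3) then gives $\Lambda(C,\eta)=\PP^5$.

For $g=7$ the curve is hyperelliptic with $m=0$. By propositions \ref{regular} and \ref{cone}, $T$ is a linear space of dimension 5, so it equals the image of $dA$. For $4\times4$ matrices the map $\alpha\mapsto\op{Pf}(\alpha)\alpha^{-1}$ is a linear isomorphism, and so by proposition \ref{inverse} it maps $\PP T$ onto $\Lambda(C,\eta)$. By remark \ref{formula} the image is spanned by the conics $(z_1-\zeta)^2(z_2-\zeta)^2$.
\end{proof}

\end{document}
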